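\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Non-trivial $r$-partite $r$-uniform hypergraphs\\ with arbitrary matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $r$-partite $r$-graph with parts of size $n$ and matching number at most $s$ has at most $sn^{r-1}$ edges. Lu and Ma conjectured that if no $s$ vertices meet all the edges, then the maximum drops to $sn^{r-1}-(n-1)^{r-1}+n-s$, for large $n$ and all $s<n$. Frankl and Nie proved this for $s=1$, and for $n$ large in terms of both $r$ and $s$.

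We determine the maximum for all $r\ge3$ and $1\le s<n$ as soon as one of $n$ and $r$ exceeds an absolute constant, that is, for all but finitely many triples $(r,s,n)$. The conjectured formula is correct for $s\le n-2$. It fails for $s=n-1$, where the true value is larger by exactly $n-2$.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_r$ be disjoint copies of $[n]=\{1,\dots,n\}$, with union $V$. We regard a sequence $x=(x_1,\dots,x_r)\in[n]^r$ as an \emph{edge} with one vertex in each part $X_\ell$, and a family $\F\subseteq[n]^r$ as an \emph{$r$-partite $r$-graph}. The \emph{matching number} $\nu(\F)$ is the largest number of pairwise disjoint edges in $\F$, and $\F$ is \emph{intersecting} if $\nu(\F)\le1$. A \emph{transversal} is a vertex set meeting every edge of $\F$, and $\tau(\F)$ is the least size of one.

Since $[n]^r$ splits into $n^{r-1}$ perfect matchings, $\nu(\F)\le s$ implies $|\F|\le sn^{r-1}$; see Frankl~\cite{Fr} for unequal parts. The edges through $s$ vertices of one part attain this bound. Excluding families with a transversal of size $s$ leads to the partite version of the problem of Hilton and Milner~\cite{HM}.

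\begin{defn}
For $r\ge3$ and $n>s\ge1$, let $m_0(s,n;r)$ be the largest size of a family $\F\subseteq[n]^r$ with $\nu(\F)\le s<\tau(\F)$. Such families are called non-trivial.
\end{defn}

\begin{conj}[Lu and Ma~\cite{LM}]\label{conj}
If $r\ge4$, $n$ is sufficiently large and $s<n$, then
\begin{equation}\label{eq:conj}
m_0(s,n;r)=sn^{r-1}-(n-1)^{r-1}+n-s.
\end{equation}
\end{conj}

The conjectured value comes from the following family.

\begin{example}[\cite{LM}]\label{ex:1}
Take all $x$ with $2\le x_r\le s$, all $x$ with $x_r=1$ and $1\in\{x_1,\dots,x_{r-1}\}$, and the edges $(1,\dots,1,j)$ with $j>s$. The last two groups form an intersecting family with no common vertex, and a transversal of size less than $n$ must contain $2,\dots,s\in X_r$. So $\nu\le s<\tau$. The size is the right-hand side of~\eqref{eq:conj}.
\end{example}

Lu and Ma treated the case $r=3$. Frankl and Nie~\cite{FN} used the sunflower method to prove~\eqref{eq:conj} for fixed $r\ge 3$ and $s$ when $n>n(r,s)$. They also settled the intersecting case, which we shall use.

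\begin{thm}[Frankl and Nie~\cite{FN}]\label{thm:FN}
For all $r\ge3$ and $n\ge2$ we have $m_0(1,n;r)=n^{r-1}-(n-1)^{r-1}+n-1$.
\end{thm}

Later work has extended the case $s=1$. Hou and Hu~\cite{HH} solved the non-trivial $t$-intersection problem in $[n]^r$ for all $n$. Wang, Wu and Zhang~\cite{WWZ} treated unequal parts, building on Kwan, Sudakov and Vieira~\cite{KSV}. For non-partite $r$-graphs with $r$ fixed and $s$ large, the analogous problem was solved by Chi, Sun and Wang~\cite{CSW}. As far as we know, for $r\ge4$ and $s\ge2$ the formula~\eqref{eq:conj} has been established only in the range $n>n(r,s)$.

Conjecture~\ref{conj} needs a correction at $s=n-1$.

\begin{example}\label{ex:2}
Let $r\ge3$ and $n\ge3$. Take all $x\in[n]^r$ of the following three kinds:
\begin{itemize}
\item $x_1\ne n$ and $x_2\ne n$;
\item $x_1=n$, $x_2\ne n$ and $x_3=\dots=x_r=1$;
\item $x_1\ne n$, $x_2=n$ and $1\in\{x_3,\dots,x_r\}$.
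\end{itemize}
A perfect matching would need an edge of the second kind and an edge of the third kind, but these always meet. The only sets of at most $n-1$ vertices meeting all edges of the first kind are $X_1\setminus\{n\}$ and $X_2\setminus\{n\}$, and neither is a transversal. Hence $\nu\le n-1<\tau$. The size is $(n-1)n^{r-1}-(n-1)^{r-1}+n-1$, which exceeds the value in~\eqref{eq:conj} by $n-2$.
\end{example}

For $r=3$ this also contradicts the case $s=n-1$ of the main theorem of~\cite{LM} as stated in the arXiv version. The proof there bounds the degree sum of two vertices in a way that requires them to lie in the same part. Our main result shows that no further correction is needed.

\begin{thm}\label{thm:main}
There is an absolute constant $N$ such that for all $r\ge3$ and $n>s\ge1$ with $\max\{n,r\}\ge N$,
\begin{equation}\label{eq:main}
m_0(s,n;r)=sn^{r-1}-(n-1)^{r-1}+k,\qquad\text{where }
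k=\begin{cases}n-s&\text{if }s\le n-2,\\ n-1&\text{if }s=n-1.\end{cases}
\end{equation}
\end{thm}

Thus the threshold on $n$ depends on neither $r$ nor $s$, and for large $r$ no threshold is needed. The constant $N$ is large and we have not computed it. The finitely many triples with $n,r<N$ are not covered.

The two examples give the lower bound in~\eqref{eq:main}. For the upper bound we distinguish two ranges, which together yield Theorem~\ref{thm:main}.

\begin{thm}[Proof is in Section~\ref{sec:small}]\label{thm:small}
There are $c\in(0,1)$ and $n_0$ such that \eqref{eq:main} holds whenever $n\ge n_0$, $3\le r\le cn$ and $1\le s<n$.
\end{thm}

\begin{thm}[Proof is in Section~\ref{sec:large}]\label{thm:large}
For every $c>0$ there is $r_0$ such that \eqref{eq:main} holds whenever $r\ge\max\{r_0,cn\}$ and $1\le s<n$.
\end{thm}

Both proofs start from an approximate transversal, constructed in Sections~\ref{sec:spectral} and~\ref{sec:boxes}. It is an integer weighting of the vertices, possibly with negative values, which has total at most $s$ and gives weight at least $1$ to nearly all edges of $\F$.

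\section{Spectral method}\label{sec:spectral}

Alon, Dinur, Friedgut and Sudakov~\cite{ADFS} combined eigenvalues with a theorem of Friedgut--Kalai--Naor type~\cite{FKN} to prove stability for intersecting families in $[n]^r$. Ghandehari and Hatami~\cite{GH} made their result uniform in $n$. In this section we carry out a similar plan for arbitrary $s$. Assume $n\ge3$.

Expectations, norms and inner products refer to a uniformly random $x\in[n]^r$, and families are identified with their indicator functions. Put $\mu(\cH)=|\cH|/n^r$ and $\mu_v(\cH)=\Pr[x\in\cH\mid v\in x]$. Every real function $g$ on $[n]^r$ has an orthogonal decomposition $g=\sum_{S\subseteq[r]}g^S$, where $g^S$ depends only on the coordinates in $S$ and has mean zero in each of them (see~\cite[Chapter~8]{OD}). Let $W_j(g)=\sum_{|S|=j}\|g^S\|_2^2$. As $g^{\{\ell\}}=\E[g\mid x_\ell]-\E g$,
\begin{equation}\label{eq:level1}
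\sum_{v\in V}(\mu_v(\cH)-\mu(\cH))^2=nW_1(\cH)\le n\mu(\cH).
\end{equation}

A \emph{$q$-box} is a product $Q=Q_1\times\dots\times Q_r$ with $Q_\ell\subseteq X_\ell$ and $|Q_\ell|=q$. Write $g_Q$ for the mean of $g$ on $Q$. The edges disjoint from an edge $e$ form an $(n-1)$-box $D(e)$. The operator $Ag(e)=g_{D(e)}$ multiplies $g^S$ by $\lambda^{|S|}$, where $\lambda=-1/(n-1)$. Two independent edges of a uniformly random $q$-box agree in each coordinate independently with probability $1/q$. Hence
\begin{equation}\label{eq:box}
\E g_Q^2=\sum_j\rho_q^{\,j}W_j(g),\qquad \rho_q=\frac1q+\Big(1-\frac1q\Big)\lambda\in\Big[0,\frac1q\Big].
\end{equation}
Ordering each part at random, we can partition $V$ into $\lfloor n/q\rfloor$ $q$-boxes and fewer than $q$ leftover edges, each of them uniformly distributed. We call this a \emph{random $q$-partition}.

\begin{defn}
Let $\F\subseteq[n]^r$ satisfy $\nu(\F)\le s$, let $f$ be its indicator, and put $\delta=s-n\mu(\F)\ge0$. A weighting is a function $w:V\to\mathbb Z$. We write $w(x)=\sum_{v\in x}w(v)$ for an edge $x$, and $w(V)$ for the total weight. Given $w$, set
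\[
d=f-w,\qquad \B=\{x:d(x)>0\},\qquad \cH=\{x:d(x)<0\},\qquad d_\pm=\max\{\pm d,0\}.
\]
\end{defn}

Every perfect matching $M$ of $[n]^r$ has weight $w(V)$, so
\begin{equation}\label{eq:pm}
\sum_{x\in M}d(x)\le s-w(V)=\delta+n\E d.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] A family meeting every perfect matching of a $q$-box contains at least $q^{r-1}$ edges of that box.
\item[(ii)] If $w(x)\ge0$ for all $x\in[n]^r$, then some non-negative weighting has the same total and the same value on every edge. In particular, $\B=\emptyset$ implies $\tau(\F)\le w(V)$.
\item[(iii)] If a non-negative weighting is not the indicator of a subset of one part, then there are two vertices in different parts such that all edges containing both belong to $\cH$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), split the box into $q^{r-1}$ perfect matchings. For (ii), let $m_\ell$ be the least weight in $X_\ell$. Subtract $m_\ell$ throughout $X_\ell$ for each $\ell$, and add $\sum m_\ell\ge0$ throughout $X_1$. If $\B=\emptyset$, the support of the new weighting is a transversal. For (iii), choose two vertices in different parts whose weights sum to at least $2$.
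\end{proof}

The next argument is related to the direct sum test of Dinur and Golubev~\cite{DG}.

\begin{lem}\label{lem:test}
We have $\sum_{j\ge2}W_j(f)\le6\delta/n$.
\end{lem}

\begin{proof}
Let $Q$ be a random $2$-box and $\{x,y\}$ a random perfect matching of $Q$. Put $Z=f(x)+f(y)$ and $Y=\nu(\F\cap Q)-Z\in\{0,1,2\}$. Taking a maximum matching in each piece of a random $2$-partition gives $s\ge n\mu(\F)+\lfloor n/2\rfloor\E Y$. Thus $\E Y\le3\delta/n$, and by~\eqref{eq:box},
\[
\frac{6\delta}n\ge\E Y^2\ge\E\Var(Z\mid Q)=\E Z^2-4\E f_Q^2=\sum_j\big(2+2\lambda^j-4\rho_2^{\,j}\big)W_j(f).
\]
Since $\rho_2=(1+\lambda)/2$, the coefficient is $0$ for $j\le1$ and is $(1-\lambda)^2\ge1$ for $j=2$. For $j\ge3$ it is at least $2-\frac14-\frac12\ge1$.
\end{proof}

\begin{lem}\label{lem:round}
There is a weighting with $n\E d^2\le240\delta$.
\end{lem}

\begin{proof}
Let $\eta=\sum_{j\ge2}W_j(f)$. By Lemma~\ref{lem:test} it suffices to achieve $\E d^2\le40\eta$. If $\eta\ge1/40$, take $w=0$. Otherwise put $g_\ell=f^{\{\ell\}}$, $g=\E f+\sum g_\ell$ and $\phi_\ell=|\E\exp(2\pi ig_\ell)|$. The $g_\ell$ are independent and $f$ is integer-valued, so
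\[
\prod_\ell\phi_\ell=|\E\exp(2\pi ig)|\ge\E\cos2\pi(g-f)\ge1-20\eta.
\]
Hence $\sum(1-\phi_\ell)\le-\ln(1-20\eta)\le40\eta$.

Choose $c_\ell$ with $\phi_\ell=\E\cos2\pi(g_\ell-c_\ell)$. Write $g_\ell-c_\ell=w(x_\ell)+\xi_\ell(x_\ell)$ with $w$ integral and $|\xi_\ell|\le1/2$. As $1-\cos2\pi\xi_\ell\ge8\xi_\ell^2$, we get $\sum\E\xi_\ell^2\le5\eta$. Up to a constant, $d$ equals $(f-g)+\sum\xi_\ell$, and these summands are uncorrelated. So $\Var d\le6\eta$, and some edge $y$ satisfies $\E_x(d(x)-d(y))^2\le12\eta$. Now add the integer $d(y)$ to all weights in $X_1$.
\end{proof}

\section{Random boxes}\label{sec:boxes}

Averaging over random matchings is an established tool for matching problems; see Kiselev and Kupavskii~\cite{KK} for the partite setting. In this section we average over boxes of large constant size, in order to make $d_+$ small even when $\delta$ is close to $1$. All asymptotics refer to $n\to\infty$ and are uniform in $r$, $s$ and the families involved.

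We begin with an elementary level-one estimate in the spirit of~\cite{KLLM}.

\begin{lem}\label{lem:global}
Let $\cA\subseteq[n]^r$ satisfy $\mu_v(\cA)\le\kappa$ for all $v$, and put $\mu=\mu(\cA)$. For a random $q$-box $Q$,
\[
\E\cA_Q^2\le\mu\big(\mu+(\kappa^2+3\mu)^{1/3}/q+1/q^2\big).
\]
\end{lem}

\begin{proof}
Let $W=W_1(\cA)\le\mu$ and $g=\sum_\ell\cA^{\{\ell\}}$. The summands are independent, have mean zero and are bounded by $\kappa$, so $\E g^4\le\kappa^2W+3W^2\le(\kappa^2+3\mu)W$. H\"older's inequality gives $W=\langle\cA,g\rangle\le\mu^{3/4}\|g\|_4$. Hence $W^3\le(\kappa^2+3\mu)\mu^3$, and we apply~\eqref{eq:box}.
\end{proof}

Say that $\cH$ \emph{blocks} a box if it meets every perfect matching of that box.

\begin{lem}\label{lem:avoid}
Fix $C>0$ and $\gamma\in(0,1)$. Let $\cH\subseteq[n]^r$ be any family with $\mu(\cH)\le C/n$ and $\mu_v(\cH)\le1-\gamma$ for all $v$.
\begin{itemize}
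\item[(i)] For fixed $q$ and large $n$, $\cH$ blocks a random $q$-box with probability at most $9C/(\gamma^2n)$.
\item[(ii)] For large $n$, some perfect matching of $[n]^r$ contains no edge of $\cH$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\mu_v=\mu_v(\cH)$ and let $R=\{v:\mu_v>n^{-1/8}\}$. By~\eqref{eq:level1}, $|R|=O(n^{1/4})$. Inclusion--exclusion gives $\sum_{v\in R}\mu_v\le n\mu(\cH)+|R|^2/n\le C+o(1)$. Let $\cH'$ consist of the edges of $\cH$ avoiding $R$. By Lemma~\ref{lem:global}, $\E(q\cH'_Q)^2\le(C+o(1))/n$.

Let $R_Q$ be the set of vertices of $Q$ lying in $R$. For $v\in R_Q$, let $P_v$ be the density of $\cH$ among the edges of $Q$ through $v$. Conditionally on $v\in R_Q$, it has mean $\mu_v$ and variance at most $\mu_v/q$, by~\eqref{eq:box} applied in $[n]^{r-1}$. If $Q$ is blocked, then Lemma~\ref{lem:basic}(i) gives
\[
1\le q\cH_Q\le q\cH'_Q+\sum_{v\in R_Q}P_v.
\]
So either $|R_Q|\ge2$, or $q\cH'_Q\ge\gamma/2$, or $P_v\ge\mu_v+\gamma/2$ for some $v\in R_Q$. By Chebyshev's inequality the total probability of these events is at most
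\[
\frac{|R|^2q^2}{n^2}+\frac{4(C+o(1))}{\gamma^2n}+\sum_{v\in R}\frac qn\cdot\frac{4\mu_v}{\gamma^2q}\le\frac{9C}{\gamma^2n}.
\]

For (ii), fix $q>18C/\gamma^2$ and take a random $q$-partition. The expected number of blocked boxes plus leftover edges in $\cH$ is at most $1/2+qC/n<1$. So for some partition there are none.
\end{proof}

\begin{lem}\label{lem:dual}
For every $\eps>0$ there are $C$, $\gamma>0$ and $n_1$ with the following property. If $n\ge n_1$, $r\ge3$, $\nu(\F)\le s$ and $\delta\le1$, then some weighting satisfies
\[
n\E d^2\le C,\qquad \mu_v(\cH)\le1-\gamma\ \text{ for all }v,\qquad w(V)\le s,\qquad n\E d_+\le\eps.
\]
\end{lem}

\begin{proof}
We choose $\gamma<1/4$ below, and take $n$ large in terms of all the constants. Let $w_0$ be given by Lemma~\ref{lem:round} and put $d_0=f-w_0$. For each vertex $v$, let $a(v)$ be the largest integer with $\Pr[d_0(x)\ge a(v)\mid v\in x]\ge2\gamma$. We show that $w=w_0+a$ works.

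The family $\cU=\{d_0\ne0\}$ has $\mu(\cU)\le240/n$, and $\E[d_0^2\mid v\in x]\le240$ for every $v$. If $a(v)>0$, then $\mu_v(\cU)\ge2\gamma$ and $a(v)^2\le120/\gamma$. If $a(v)<0$, then $\Pr[d_0\le a(v)\mid v\in x]>1/2$, so $\mu_v(\cU)>1/2$ and $a(v)^2\le480$. By~\eqref{eq:level1}, the sum $\sum_v|a(v)|$ is bounded in terms of $\gamma$, and the sum of $|a(v)|$ over the negative values is bounded by an absolute constant. Therefore
\[
n\E d^2\le C,\qquad n\E d_+^2\le K,
\]
where $C\ge1$ depends on $\gamma$ but $K$ is \emph{absolute}. In particular $\mu(\B),\mu(\cH)\le C/n$.

Given $v\in x$, with probability $1-O(1/n)$ no other vertex of $x$ lies in the support of $a$, and then $d(x)=d_0(x)-a(v)$. Thus $\mu_v(\B)\le3\gamma$ and $\mu_v(\cH)\le1-\gamma$. Lemma~\ref{lem:avoid}(ii) and~\eqref{eq:pm} now give
\[
0\le s-w(V)\le1+K.
\]

Put $b=n\mu(\B)$. Since $n\E d_+\le\sqrt{Kb}$, it remains to rule out $b\ge\eps^2/K$. Suppose this inequality holds. Choose $\gamma$ so that $\eps^2/(16K\gamma^{2/3})\ge2K+6$, and fix an integer $q\ge25C^2/\gamma^2$. For a $q$-box $Q$, let $\Phi(Q)$ be the maximum of $\sum_{x\in M}d(x)$ over perfect matchings $M$ of $Q$. Applying~\eqref{eq:pm} to a random $q$-partition, we obtain
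\begin{equation}\label{eq:Phi}
\lfloor n/q\rfloor\,\E\Phi\le1+K+q\E|d|\le K+2.
\end{equation}

We first bound the negative part of $\Phi$. We have $\Phi(Q)\ge0$ unless $\cH$ blocks $Q$, and always $\Phi(Q)\ge-q|d|_Q$. By~\eqref{eq:box}, $\E(q|d|_Q)^2\le q^2(C/n)^2+qC/n\le2qC/n$. So Lemma~\ref{lem:avoid}(i) and the Cauchy--Schwarz inequality give
\[
\E\Phi_-\le\Big(\frac{9C}{\gamma^2n}\cdot\frac{2qC}n\Big)^{1/2}\le\frac qn.
\]

Next call an edge $e\in Q$ \emph{good} if $e\in\B$ and $\cH$ has density less than $1/(q-1)$ in $Q\cap D(e)$. If $Q$ has a good edge, then $\Phi(Q)\ge1$ by Lemma~\ref{lem:basic}(i). Let $G$ be the proportion of good edges in $Q$. By Markov's inequality and the eigenvalues of $A$,
\[
\E G\ge\mu(\B)-q\langle\B,A\cH\rangle\ge\mu(\B)-q\Big(\mu(\B)\mu(\cH)+\frac{\sqrt{\mu(\B)\mu(\cH)}}{n-1}\Big)\ge\frac{\mu(\B)}2,
\]
because the bracket is $O(n^{-2})$. Lemma~\ref{lem:global} with $\kappa=3\gamma$ gives $\E G^2\le\E\B_Q^2\le4\gamma^{2/3}\mu(\B)/q$. Hence
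\[
\E\Phi_+\ge\Pr[G>0]\ge\frac{(\E G)^2}{\E G^2}\ge\frac qn\cdot\frac b{16\gamma^{2/3}}\ge\frac qn(2K+6).
\]
So $\E\Phi\ge(2K+5)q/n$, contradicting~\eqref{eq:Phi}.
\end{proof}

\section{Reduction to intersecting families}\label{sec:small}

In this section we prove Theorem~\ref{thm:small} by showing that $\B$ is a non-trivial intersecting family. We need a small refinement of Theorem~\ref{thm:FN}.

\begin{lem}\label{lem:isolated}
Let $n,r\ge3$, and let $\B\subseteq[n]^r$ be any intersecting family with $\tau(\B)>1$. If no edge of $\B$ meets $T\subseteq X_1$, then $|\B|\le m_0(1,n;r)-|T|$.
\end{lem}

\begin{proof}
Consider the links $\{y\in[n]^{r-1}:(v,y)\in\B\}$ for $v\in X_1$. At least two are non-empty, so $|T|\le n-2$. Members of different links intersect. If some $y$ lies in two links, then it meets every member of every link. Adding the edges $(v,y)$ with $v\in T$ then keeps $\B$ intersecting, and we are done.

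Otherwise the links are disjoint. Let $\cA_1$ be a non-empty link and $\cA_2$ the union of the others, so that $|\B|=|\cA_1|+|\cA_2|$. The usual coordinate shift replaces a given value in a given coordinate by $1$ whenever the resulting sequence is not already in the family. Applied to $\cA_1$ and $\cA_2$ simultaneously, it preserves their sizes and the cross-intersecting property (see~\cite{Fr87}). After repeated shifts we may assume that both contain $\mathbf1=(1,\dots,1)$. Then
\[
(\{1\}\times\cA_1)\cup(\{2\}\times\cA_2)\cup\{(j,\mathbf1):3\le j\le n\}
\]
is intersecting and has size $|\B|+n-2$. If it has no common vertex, we are done. If it has one, then this vertex is not in $X_1$, and Theorem~\ref{thm:FN} gives
\[
|\B|\le2n^{r-2}\le n^{r-1}-(n-1)^{r-1}+1=m_0(1,n;r)-(n-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $C$ and $\gamma$ from Lemma~\ref{lem:dual} with $\eps=1/10$, and put $c=\min\{\gamma/2,1/10\}$. Let $n$ be large, $r\le cn$ and $\nu(\F)\le s<\tau(\F)$. We may assume $\delta<1$, since otherwise $|\F|\le(s-1)n^{r-1}$. Let $w$ be given by Lemma~\ref{lem:dual}. By~\eqref{eq:pm}, $w(V)$ is $s$ or $s-1$.

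\medskip\noindent\textbf{Case 1: $w(V)=s$.}
By Lemma~\ref{lem:basic}(ii) there is an edge $e\in\B$. View $D(e)$ as a copy of $[n-1]^r$. As $(1-1/n)^{r-1}\ge1-c$, the family $\cH\cap D(e)$ has at most $2C(n-1)^{r-1}$ edges, and its density at each vertex is at most $(1-\gamma)/(1-c)\le1-\gamma/2$. By Lemma~\ref{lem:avoid}(ii), some perfect matching of $D(e)$ avoids $\cH$. Adding $e$ to it contradicts~\eqref{eq:pm}.

\medskip\noindent\textbf{Case 2: $w(V)=s-1$.}
Now $n\E d_-=n\E d_+-(1-\delta)<1/10$, so $|\cH|<n^{r-1}/10<(n-2)^{r-1}$. By Lemma~\ref{lem:basic}(i), any one edge, or any two disjoint edges, can be completed to a perfect matching using edges outside $\cH$. So~\eqref{eq:pm} shows that $d\le1$ and that $\B$ is intersecting. If some vertex lay in all edges of $\B$, then raising its weight by $1$ would give $\tau(\F)\le s$ by Lemma~\ref{lem:basic}(ii). Hence $\tau(\B)>1$. Moreover,
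\begin{equation}\label{eq:count}
|\F|=w(V)n^{r-1}+\sum_xd(x)\le(s-1)n^{r-1}+|\B|-|\cH|.
\end{equation}
For $s=n-1$, Theorem~\ref{thm:FN} finishes the proof. For $s\le n-2$ we must show that $|\B|-|\cH|\le m_0(1,n;r)-(s-1)$.

Suppose some edge has negative weight. As $d\le1$, the least weight of an edge is then $-1$. Let $Z_\ell$ be the set of vertices of least weight in $X_\ell$, so that $Z_1\times\dots\times Z_r\subseteq\B$. An edge meeting all edges of this product contains the unique vertex of some $Z_\ell$ of size one. Since $\B$ is intersecting and $\tau(\B)>1$, at least two of the $Z_\ell$ have size one. This gives $s-1=w(V)\ge-n+2(n-1)=n-2$, a contradiction.

By Lemma~\ref{lem:basic}(ii) we may therefore take $w$ non-negative, and then $\B$ avoids its support $T$. If $w$ is the indicator of a subset of one part, then $|T|=s-1$ and Lemma~\ref{lem:isolated} applies. If not, then $|\cH|\ge n^{r-2}\ge s-1$ by Lemma~\ref{lem:basic}(iii), and Theorem~\ref{thm:FN} applies.
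\end{proof}

\section{Hypercontractivity}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}. Isoperimetric inequalities have been used to sharpen stability theorems for intersecting families, for example by Ellis, Keller and Lifshitz~\cite{EKL}. Here this role is played by a two-function hypercontractive inequality for $A$. The induction on $r$ is standard (see~\cite[Chapters~9 and~10]{OD}); what matters to us is how the exponent depends on $n$.

\begin{lem}\label{lem:hyper}
Let $n\ge3$ and $p=1+\frac{15}{8(n-1)}<2$. Then $\langle g,Ah\rangle\le\|g\|_p\|h\|_p$ for all non-negative functions $g,h$ on $[n]^r$.
\end{lem}

\begin{proof}
It suffices to treat $r=1$. Indeed, fixing the first coordinates $u\ne u'$ and using induction bounds $\langle g,Ah\rangle$ by $\E_{u\ne u'}\|g(u,\cdot)\|_p\|h(u',\cdot)\|_p$, to which the case $r=1$ applies.

Let $r=1$ and normalize so that $\E g=\E h=1$. Then $\langle g,Ah\rangle=1+y$, where
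\[
y=\frac{1-\E gh}{n-1}=-\frac{\E(g-1)(h-1)}{n-1}\le\frac12.
\]
We may assume $y>0$. Define $\psi(u)=\frac{u^p-1-p(u-1)}{p(p-1)}\ge0$. From $\psi''(u)=u^{p-2}$ we get $\psi(1-a)\ge a^2/2$ for $0\le a\le1$, and $\psi(1+b)\ge(1+b)\ln(1+b)-b$ for $b\ge0$. By Young's inequality and $\exp(4/5)-9/5<1/2$,
\[
\tfrac45ab\le\big((1+b)\ln(1+b)-b\big)+\big(\exp(\tfrac45a)-1-\tfrac45a\big)\le\psi(1+b)+\psi(1-a).
\]
Thus $\psi(g)+\psi(h)\ge-\frac45(g-1)(h-1)$ pointwise, and
\[
\|g\|_p^p\|h\|_p^p\ge1+p(p-1)\,\E\big(\psi(g)+\psi(h)\big)\ge1+\tfrac32py\ge(1+y)^p.
\]
The last step uses $(1+y)^{p-1}\le3/2$.
\end{proof}

\begin{lem}\label{lem:tiny}
For every $c>0$ there is $r_1$ with the following property. If $n\ge3$, $r\ge\max\{r_1,cn\}$, $\nu(\F)\le s$ and $\delta\le(1-1/n)^{r-1}$, then some weighting satisfies $w(V)=s$ and $n\E d_+\le\delta/n^2$.
\end{lem}

\begin{proof}
For a weighting $w$, write $\alpha=n\E d_-$ and $\beta=n\E d_+$. Suppose first that $w$ is any weighting with $w(V)=s$. By~\eqref{eq:pm}, $\alpha=\delta+\beta$ and $\cH$ blocks $D(e)$ for every $e\in\B$. So $A\cH\ge1/(n-1)$ on $\B$, and Lemma~\ref{lem:hyper} gives $\mu(\B)\le(n-1)(\mu(\B)\mu(\cH))^{1/p}$. Put $\theta=1/(p-1)=8(n-1)/15$. Then
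\[
\mu(\B)\le(n-1)\big((n-1)\mu(\cH)\big)^\theta\le n\alpha^\theta,
\]
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:beta}
\beta\le n\alpha^{\theta/2}(n\E d^2)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Case 1: $n\ge n_2$, where $n_2$ is large in terms of $c$.}
Define $\eps$ by $1-2\eps=\exp(-c/2)$, so that $\delta\le1-2\eps$. Take $w$ from Lemma~\ref{lem:dual}. Then $0\le s-w(V)\le\delta+\beta\le1-\eps$. Hence $w(V)=s$ and $\alpha\le1-\eps$. For large $n_2$, \eqref{eq:beta} gives
\[
\beta\le n\sqrt C(1-\eps)^{\theta/2-1}\alpha\le\frac{\delta+\beta}{n^2+1},
\]
that is, $\beta\le\delta/n^2$.

\medskip\noindent\textbf{Case 2: $n<n_2$.}
Now $\delta$ is as small as we wish once $r_1$ is large. Take $w$ from Lemma~\ref{lem:round}. Then $|s-w(V)|\le241\delta<1$, so $w(V)=s$, and $\alpha\le n\E d^2\le240\delta$. Since $\theta\ge16/15$, \eqref{eq:beta} gives $\beta\le n(240\delta)^{31/30}\le\delta/n^2$.
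\end{proof}

\begin{lem}\label{lem:two}
Let $n\ge3$, and let $e,e'$ be edges differing in at least two coordinates. If a family $\cH$ blocks both $D(e)$ and $D(e')$, then $|\cH|\ge(1+n^{-2})(n-1)^{r-1}$.
\end{lem}

\begin{proof}
Put $m=n-1$ and choose two vertices $u,v\in e'\setminus e$. For $j=0,1$, let $h_j$ count the edges of $\cH\cap D(e)$ containing exactly $j$ of them. Choose uniformly a perfect matching of $D(e)$ in which $u$ and $v$ lie in different edges. By symmetry, an edge of $D(e)$ containing neither vertex is used with probability $(m-2)/((m-1)^2m^{r-2})$. An edge containing exactly one is used with probability $1/((m-1)m^{r-2})$. As the matching always meets $\cH$,
\[
(m-2)(h_0+h_1)+h_1\ge(m-1)^2m^{r-2}.
\]
Here $h_0+h_1\le|\cH|$, and $h_1\le|\cH\setminus D(e')|\le|\cH|-m^{r-1}$ by Lemma~\ref{lem:basic}(i). Therefore $(m-1)|\cH|\ge(m^2-m+1)m^{r-2}$, which means $|\cH|\ge\big(1+\frac1{m(m-1)}\big)m^{r-1}$.
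\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $r_0=\max\{r_1,6\}$. The case $n=2$ is covered by Theorem~\ref{thm:FN}, so let $n\ge3$; then $k\ge2$. Suppose that $\nu(\F)\le s<\tau(\F)$ and that $|\F|$ exceeds the value in~\eqref{eq:main}, that is, $\delta n^{r-1}<(n-1)^{r-1}-k$. Take $w$ from Lemma~\ref{lem:tiny}. Then $\B\ne\emptyset$ by Lemma~\ref{lem:basic}(ii), and $\cH$ blocks $D(e)$ for every $e\in\B$ by~\eqref{eq:pm}. Also,
\begin{equation}\label{eq:H}
|\cH|\le\sum_xd_-(x)=\delta n^{r-1}+\sum_xd_+(x)<(n-1)^{r-1}-k+\sum_xd_+(x).
\end{equation}
The last sum is at most $(n-1)^{r-1}/n^2$. So by Lemma~\ref{lem:two}, any two edges of $\B$ differ in only one coordinate. It follows that all of them agree outside a single coordinate, say the first. In particular $|\B|\le n$.

Suppose the least weight of an edge is $-j<0$, attained at $z$. Then $z\in\B$. Changing $z$ in a coordinate $\ell\ge2$ produces an edge outside $\B$, whose weight is therefore non-negative. So every other vertex of $X_\ell$ is heavier than $z_\ell$ by at least $j$. This gives $s=w(V)\ge-jn+j(r-1)(n-1)\ge n$, a contradiction.

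By Lemma~\ref{lem:basic}(ii) we may thus take $w$ non-negative. Then $d\le1$, $\B\subseteq\F$, and $\B$ avoids the support $T$ of $w$. For $e\in\B$, Lemma~\ref{lem:basic}(i) and~\eqref{eq:H} give
\begin{equation}\label{eq:tight}
(n-1)^{r-1}\le|\cH\cap D(e)|\le|\cH|<(n-1)^{r-1}+|\B|-k.
\end{equation}
Hence $|\B|>k$, and
\begin{equation}\label{eq:few}
\text{each edge of $\B$ meets fewer than $n$ edges of $\cH$.}
\end{equation}

If $\cH$ contained all edges through two vertices in different parts, then at least $n^{r-3}\ge n$ of them would meet a given edge of $\B$. So by Lemma~\ref{lem:basic}(iii), $w$ is the indicator of $T$, and $T$ is an $s$-subset of one part. If $|\B|=n$, then every edge meets a member of $\B$, so $|\cH|<n^2<(n-1)^{r-1}$ by~\eqref{eq:few}, contrary to~\eqref{eq:tight}. Thus $k<|\B|\le n-1$, which forces $2\le s\le n-2$ and $k=n-s$. Since $\B$ avoids $T$ and $|\B|>n-s$, the set $T$ does not lie in $X_1$. Say $T\subseteq X_r$.

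Fix distinct $e,e'\in\B$, and let $M$ be a uniformly random perfect matching of $\prod_{\ell<r}(X_\ell\setminus\{e_\ell\})$, so that $|M|=n-1$. Join $y\in M$ to $v\in T$ when $(y,v)\in\F$. Each non-adjacent pair is an edge of $\cH$. This bipartite graph has no matching covering $T$, since together with $e$ it would give $s+1$ disjoint edges of $\F$. By Hall's theorem, some $j\ge1$ vertices of $T$ have at most $j-1$ neighbours. So there are at least $j(n-j)$ non-adjacent pairs.

The member of $M$ containing $e'_1$ is uniform among $(n-1)^{r-2}$ possibilities. By~\eqref{eq:few} applied to $e'$, it is adjacent to all of $T$ with probability at least $1-n/(n-1)^{r-2}$. In that event $2\le j\le n-2$, so there are at least $2(n-2)$ non-adjacent pairs. Each member of $\prod_{\ell<r}(X_\ell\setminus\{e_\ell\})$ lies in $M$ with probability $(n-1)^{2-r}$. Taking expectations,
\[
|\cH|\ge2(n-2)\big((n-1)^{r-2}-n\big)=(n-1)^{r-1}+(n-3)(n-1)^{r-2}-2n(n-2).
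\]
As $n\ge4$ and $r\ge6$, we have $(n-1)^{r-2}\ge2n^2$. Therefore $|\cH|>(n-1)^{r-1}+n$, contradicting~\eqref{eq:tight}.
\end{proof}

\end{document}
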